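\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}

\begin{document}
\title{Solution to the domination problem for directed tori:\\ three-point packings and coverings of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the packing number and the covering number of every three-point set in every finite abelian group. This settles the problem of finding the domination number of the Cartesian product of two directed cycles, and gives the independence number of every $6$-regular toroidal graph.
\end{abstract}

\section{Introduction}

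Let $S$ be a subset of a finite abelian group $G$. We are interested in two quantities.

\begin{itemize}
\item The {\it packing number} $P(G,S)$ is the largest number of pairwise disjoint translates of $S$. It is also the largest size of a set that meets every translate of $S$ at most once.
\item The {\it covering number} $C(G,S)$ is the smallest number of translates of $S$ whose union is $G$. It is also the smallest size of a {\it blocking} set, that is, a set that meets every translate of $S$.
\end{itemize}

The first nontrivial case is $|S|=3$. For the integers, where sizes are replaced by densities, its study goes back to Newman~\cite{New}. Schmidt and Tuller~\cite{ST} conjectured formulas for both densities, and Frankl, Kupavskii and Sagdeev~\cite{FKS} proved them. The packing formula had been obtained earlier by Liu and Zhu~\cite{LZ}.

Among finite groups, the best studied example is $G=\Z_p\times\Z_q$ with $S=\{(0,0),(1,0),(0,1)\}$. Here $C(G,S)$ is the domination number $\gamma(\vec C_p\square\vec C_q)$ of the Cartesian product of two directed cycles. It was found for $p\le6$, and for $p\equiv q\equiv0\pmod3$, in~\cite{Sha,LZCM,ZLCM}. Mollard~\cite{Mol} settled most cases with $p\equiv2\pmod3$, improved the lower bounds in other cases, and disproved a conjectured formula. To our knowledge, the general case has remained open.

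We solve both problems for all $G$ and all $S=\{s_0,s_1,s_2\}$. Throughout, $n=|G|$ and indices are taken modulo $3$. We assume that the differences $s_i-s_j$ generate $G$. Otherwise each coset of the subgroup they generate is a separate copy of the problem. The answer depends on the lattice of relations
$$\Lambda=\Big\{x\in\Z^3:\ \sum x_i=0,\ \sum x_is_i=0\Big\}$$
through the following two notions.

\begin{itemize}
\item A {\it gap vector} is a vector $g\in\Z^3$ with $g_0+g_1+g_2=n$ such that some homomorphism $\theta:G\to\Z_n$ satisfies $\theta(s_{i+2}-s_{i+1})\equiv g_i$ for all $i$.
\item A {\it positive triple} consists of generators $\mu^0,\mu^1,\mu^2$ of $\Lambda$ with sum zero such that the six numbers $\beta_{ji}=\mu^j_{i+2}-\mu^j_{i+1}$, $i\ne j$, are positive. There is at most one such triple (Lemma~\ref{lem:unique}). We denote the numbers $\frac13\sum_j\beta_{j,j+1}$ and $\frac13\sum_j\beta_{j,j+2}$ by $h$ and $h'$, ordered so that $h\le h'$.
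\end{itemize}
For $\eps=\pm1$, we say that $(G,S)$ has {\it type $\eps$} if the positive triple exists and all six $\beta_{ji}$ are congruent to $\eps$ modulo $3$.

\begin{Theorem}\label{thm:main}
Let $S$ be a three-point set whose differences generate an abelian group $G$ of order $n$. Then, with $g$ ranging over all gap vectors,
$$
P(G,S)=\begin{cases}
\frac13(n+1-h') & \text{for type $-1$};\\[3pt]
\max\limits_g\min\limits_i g_i & \text{otherwise},
\end{cases}
\qquad
C(G,S)=\begin{cases}
\frac13(n+1+h') & \text{for type $1$ with $h=h'$};\\[3pt]
\frac13(n-2+h') & \text{for type $1$ with $h<h'$};\\[3pt]
\min\limits_g\max\limits_i g_i & \text{otherwise}.
\end{cases}
$$
\end{Theorem}

For directed tori, this takes the following explicit form.

\begin{Corollary}\label{cor:torus}
Let $2\le p\le q$ and $b=\lfloor q/(2p)\rfloor$. If $p\equiv q+b\equiv1\pmod3$ and $2p\nmid q$, then
$$
\gamma(\vec C_p\square\vec C_q)=\begin{cases}
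\frac13\big(pq+(b+1)p+1\big) & \text{if } p\mid q;\\[3pt]
\frac13\big(pq+\max\{(b+1)p,\ q-bp\}-2\big) & \text{if } p\nmid q.
\end{cases}
$$
In all other cases, $\gamma(\vec C_p\square\vec C_q)$ is the least integer $t$ with $t+p\lfloor t/p\rfloor+q\lfloor t/q\rfloor\ge pq$.
\end{Corollary}

Our starting point is the double counting of~\cite{FKS}. There, each translate of $S$ is assigned to one of its blocking elements, the assignments are counted over two overlapping windows, and overloaded elements are compensated by spare capacity elsewhere. A remainder modulo $3$ then gives the gain over the trivial bound. These windows move in a single direction. A finite group offers three directions, and we let the direction of counting change from place to place, following a $3$-edge-colouring of a cubic graph on the torus.

The constructions are given in Section~\ref{sec:con}. In Section~\ref{sec:opt} we prove that they are optimal, by one argument for both packings and coverings. Corollary~\ref{cor:torus} is deduced in Section~\ref{sec:cor}.

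\subsection{Related results}

The number $P(G,S)$ is the independence number of the Cayley graph with generators $s_i-s_j$. By Altshuler's classification~\cite{Alt}, every $6$-regular toroidal graph has this form. The $4$-colourable ones were characterised by Yeh and Zhu~\cite{YZ}. Theorem~\ref{thm:main} gives the independence number $P$, and so the fractional chromatic number $n/P$, of each of these graphs. Likewise, it gives the domination number of every abelian Cayley digraph with two generators. For comparison, undirected domination is solved for grids~\cite{GPRT}, and has been computed for tori of width at most $20$~\cite{CO}.

Packings of $\{1,2,3\}$ in the multiplicative group modulo a prime define codes that correct a single error of magnitude at most $3$, see~\cite{KBE}. Theorem~\ref{thm:main} gives the size of the largest such packing. In general, given a basis of $\Lambda$, Lemmas~\ref{lem:gap} and~\ref{lem:unique} reduce our formulas to a few integer programs in at most three variables. Hence $P$ and $C$ can be computed in polynomial time~\cite{Len}.

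Gap vectors correspond to preimages of arcs under characters, a construction familiar from the work of Cantor and Gordon~\cite{CG}. Such sets are optimal for three-point subsets of $\Z$, but not in finite groups. For the directed torus with $p=q\equiv1\pmod3$, they give $\frac13(p^2+2p)$, whereas the true value is $\frac13(p^2+p+1)$. For work on larger subsets of $\Z$, see~\cite{NS}. For the same three-point pattern in a planar region, see~\cite{N23}.

Three further ideas are borrowed. Describing a configuration by walls between three ground states is standard in statistical physics, see~\cite{HF}. The moves in Lemma~\ref{lem:web} are those of Kuperberg's calculus of webs~\cite{Kup}. Positive triples are analogous to the minimal relations of a numerical semigroup with three generators~\cite{Her}.

\section{Proof of Theorem~\ref{thm:main}: the constructions}\label{sec:con}

Let $e_0,e_1,e_2$ be the standard basis of $\Z^3$, and let $\one=(1,1,1)$. Integer vectors with coordinate sum $0$ are called {\it points}, and those with sum $-1$ are called {\it cells}. The {\it members} of a cell $u$ are the three points $u+e_i$. Modulo $\Lambda$, the map $x\mapsto\sum x_is_i$ identifies points with elements of $G$, and cells with the translates $S+a$, $a\in G$.

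The {\it colour} of a point is $c(x)=x_1-x_2\bmod 3$. The members of a cell have three different colours. We also put
$$y_i(x)=\tfrac13(x_{i+1}-x_{i+2}),\qquad \det(x,x')=x_1x_2'-x_2x_1'.$$
Every point satisfies $3y_i(x)\equiv c(x)\pmod 3$ and $x_i=y_{i+2}(x)-y_{i+1}(x)$. In particular, $y=(y_0,y_1,y_2)$ maps the points of colour $0$ bijectively onto the integer vectors with sum zero. A basis of $\Lambda$ has determinant $\pm n$.

\begin{Proposition}\label{prop:arc}
Every gap vector $g$ satisfies $P(G,S)\ge\min g_i$ and $C(G,S)\le\max g_i$.
\end{Proposition}
\begin{proof}
The image of $\theta$ is $d\Z_n$ for some $d\mid n$, and $d$ divides each $g_i$. So, if $0\le g_i\le n$, the preimage of $g_i$ consecutive residues has exactly $g_i$ elements. The image of a translate of $S$ is traversed by steps $g_2,g_0,g_1$, which go once around $\Z_n$. Therefore the translate meets the preimage of $\max g_i$ consecutive residues at least once, and the preimage of $\min g_i$ consecutive residues at most once. If $\max g_i>n$ or $\min g_i<0$, the corresponding bound is trivial.
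\end{proof}

\begin{Lemma}\label{lem:gap}
Let $g\in\R^3$ have sum $n$, and put $\nu=3g-n\one$. Then $g$ is a gap vector if and only if
\begin{equation}\label{eq:gap}
\det(\nu,\lambda)/n\equiv c(\lambda)\pmod 3\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
Moreover, the gap vectors form a translate of $\Lambda$.
\end{Lemma}
\begin{proof}
By definition, $g$ is a gap vector exactly when the form $\theta(x)=g_2x_1-g_1x_2$ maps $\Lambda$ into $n\Z$. Integrality of $g$ is then automatic, since $nx\in\Lambda$ for every point $x$. Now use $\det(\nu,x)=n(x_1-x_2)-3\theta(x)$. For the last claim, note that $(n,0,0)$ is a gap vector, and that a vector $v$ with sum zero lies in $\Lambda$ if and only if $\det(v,\Lambda)\subset n\Z$.
\end{proof}

Note that $\beta_{ji}=-3y_i(\mu^j)$.

\begin{Lemma}\label{lem:unique}
In a positive triple, $\mu^j$ is the unique minimiser of $y_j$ among the nonzero $\lambda\in\Lambda$ with $y_{j+1}(\lambda)\le0$ and $y_{j+2}(\lambda)\le0$.
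\end{Lemma}
\begin{proof}
Write $\lambda=\sum n_l\mu^l$, where the integers $n_l$ are not all equal. Then $3y_i(\lambda)=\sum_{l\ne i}(n_i-n_l)\beta_{li}$, which is positive whenever $n_i$ is a largest coefficient. So the hypothesis forces $n_j>n_l$ for both $l\ne j$. The same formula gives $y_j(\lambda)\ge y_j(\mu^j)$, with equality only for $\lambda=\mu^j$.
\end{proof}

For the rest of this section, let $(G,S)$ have type $\eps$. Interchanging $s_1$ and $s_2$ preserves the type and swaps the two sums that define $h$ and $h'$. The matrix $(y_i(\mu^j))$ has zero row and column sums. We may therefore assume that
$$y(\mu^0)=(W_0,\,-a_2,\,-a_1-m),\qquad\text{where } W_i=a_{i+1}+a_{i+2}+m,$$
and cyclically for $\mu^1,\mu^2$. Here $m\ge0$ is an integer, $a_i>0$ and $a_i\equiv\eps/3\pmod1$. In these terms,
\begin{equation}\label{eq:area}
h=a_0+a_1+a_2,\qquad h'=h+3m,\qquad n=\det(\mu^j,\mu^{j+1})=\tfrac32\Big((h+m)^2-\sum a_i^2+m^2\Big).
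\end{equation}
Put $t^*=\frac13(n+1+\eps h')$.

\begin{Proposition}\label{prop:hex}
The number $t^*$ is an integer. If $\eps=-1$, then $P(G,S)\ge t^*$. If $\eps=1$, then $C(G,S)\le t^*$, and $C(G,S)\le t^*-1$ when $m\ge1$.
\end{Proposition}
\begin{proof}
We use the coordinates $z=y+z^*$, where $z^*$ has sum $h+m$ and all its entries are congruent to $\eps/3$ modulo $1$. The points of colour $0$ are then exactly the vectors of the plane $\sum z_i=h+m$ with all $z_i\equiv\eps/3$. In this plane, consider the hexagon and the triangle
$$X=\{0\le z_i\le W_i\text{ for all }i\},\qquad Z=\{z_i\le B_i\text{ for all }i\},\qquad B=(W_0,\ a_0+m,\ 0).$$
The sides of $Z$ have length $m$.

We first check that the $\Lambda$-translates of $X$ and $Z$ tile the plane. On the line $z_0=W_0$, the side of $X$ is given by $0\le z_1\le a_0$, and the side of $Z$ by $a_0\le z_1\le a_0+m$. Together they form a side of $X+y(\mu^0)$, which lies in the opposite half-plane. The cyclic analogue $(0,W_1,a_1+m)$ of $B$ equals $B-y(\mu^0)$, so all other sides match in the same way. Hence all generic points of the plane are covered equally often. By~\eqref{eq:area}, the areas of $X$ and $Z$ add up to the covolume of $y(\Lambda)$, so these points are covered exactly once.

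{\it Case $\eps=-1$.} Let $A$ consist of the points of colour $0$ in the interiors of $X$ and $Z$. Viewing $X$ as a triangle with three corners removed, we obtain from~\eqref{eq:area} that
$$|A|=\binom{h+m}2-\sum_i\binom{a_i+1/3}2+\binom m2=t^*.$$
The points of $A$ in $X$ satisfy $\frac23\le z_i\le W_i-\frac23$. Those in $Z$ satisfy $B-z\ge(\frac23,1,\frac13)$ coordinatewise, and hence $z_i\ge\min_Z z_i+1$. Any two tiles are separated by a line $z_i=\mathrm{const}$. It follows that two points of $A+\Lambda$ in different tiles differ by at least $1$ in some coordinate $z_i$. Two members of a cell differ by at most $\frac23$ in every $z_i$. They cannot be points of $A+\Lambda$ in the same tile either, since their colours differ. So $A$ gives a packing of size $t^*$.

{\it Case $\eps=1$.} Let $A$ consist of the points of colour $0$ in $X\cup Z$. Now
$$|A|=\binom{h+m+1}2-\sum_i\binom{a_i+2/3}2+\binom{m+1}2=t^*.$$
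The $z$-coordinates of a cell lie in $\frac13\Z$ and differ from those of its members by at most $\frac13$. Since $W_i\equiv\frac23\pmod 1$, a cell in $X$ has its member of colour $0$ in $X$. A cell in the interior of $Z$ has its member of colour $0$ in $Z$. Modulo $\Lambda$, every cell is of one of these two kinds, so $A$ is blocking.

Suppose that $m\ge1$, and let $x\in A\setminus X$ be the point with $B-z=(\frac13,0,m-\frac13)$. Among the cells $x-e_j$, only $x-e_2$ has $z_1<B_1$, and this cell has $z_0=B_0$. So none of them lies in the interior of $Z$, and $x$ can be removed.
\end{proof}

The next lemma shows that Proposition~\ref{prop:arc} never improves on Proposition~\ref{prop:hex}.

\begin{Lemma}\label{lem:compare}
If $(G,S)$ has type $\eps$, then every gap vector satisfies $\max_i\eps(3g_i-n)>h'$.
\end{Lemma}
\begin{proof}
As $c(\mu^j)\equiv-\eps$, the vectors $\nu^j=\eps(\mu^{j+2}-\mu^{j+1})$ satisfy~\eqref{eq:gap}. Their differences generate $3\Lambda$, so $3g-n\one=\sum n_j\nu^j$ for some integers $n_j$ with sum $1$. We have
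$$\tfrac13(\eps\nu^0-h'\one)=(a_0,\ -a_0-a_1-m,\ -a_0-a_2-2m),$$
and cyclically for $\nu^1,\nu^2$. We must show that the combination of these three vectors with coefficients $n_j$ has a positive coordinate. If $n_j$ is the only positive coefficient, then coordinate $j$ is positive. Otherwise we may assume that $n_0,n_1\ge1$. Then coordinates $0$ and $1$ add up to
$$(n_0+n_1-1)(a_0+a_1+2a_2+3m)-n_0(a_1+m)-n_1(a_0+2m)\ge2a_2>0.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the matching bounds}\label{sec:opt}

For coverings, put $(\eps,\kappa,t)=(1,2,C(G,S))$. For packings, put $(\eps,\kappa,t)=(-1,1,P(G,S))$. In both cases, the {\it waste} is $w=\eps(3t-n)$.

Fix an optimal set $A$, viewed as a $\Lambda$-periodic set of points. Assign each cell to one of its members, periodically, using a member of $A$ whenever there is one. Let $\ell(x)\in\{0,1,2,3\}$ be the number of cells assigned to $x$, and let $w(x)\in\{0,1,2\}$ be the residue of $-\eps\ell(x)$ modulo $3$. Summing modulo $\Lambda$, we have $w=\sum_{x\in A}(3-\ell(x))$ for coverings and $w=\sum_{x\notin A}\ell(x)$ for packings. In either case,
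\begin{equation}\label{eq:waste}
w\ge\sum_x w(x).
\end{equation}

Project $\Z^3$ orthogonally onto the plane $\Pi=\{\sum x_i=0\}$, oriented so that $e_0,e_1,e_2$ go anticlockwise. Call the integer vectors with sum $1$ {\it hubs}. Join each point $x$ to the hub $x+e_i$ by a segment of {\it index} $i$. This gives a honeycomb whose hexagons are centred at the cells. When we go from $x$ to $x+e_i$, the cell $x-e_{i+2}$ is on the left and $x-e_{i+1}$ is on the right.

Give each cell the colour of the member to which it is assigned. A {\it wall} is a segment between two cells of different colours. We direct it so that the left colour is the right colour plus $1$. A translation by $\lambda\in\Lambda$ adds $c(\lambda)$ to all colours, so the directed walls descend to the torus $\Pi/\Lambda$.

After suppressing nodes of degree $2$, the walls form a {\it web}. This means an embedded union of directed circles and a directed cubic graph in which every vertex is a source or a sink. Either part may be empty. A web is a cycle modulo $3$. Suppose that $\nu\in\Lambda=H_1(\Pi/\Lambda)$ represents the class of the web of walls modulo $3$. A closed path of class $\lambda$ crosses the walls from right to left $c(\lambda)$ times, counted with signs and modulo $3$. Therefore $\nu$ satisfies~\eqref{eq:gap}.

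A {\it labelling} $\sigma$ of a web gives each edge and each circle a label in $\Z_3$, so that all three labels appear at every vertex. A vertex is {\it even} if the labels $0,1,2$ go anticlockwise around it, and {\it odd} otherwise. Put
$$\delta(\sigma)=\tfrac12\big(\#\text{even vertices}-\#\text{odd vertices}\big),\qquad H(\sigma)=\eps\sum_e(\vec e\,)_{\sigma(e)},$$
where $\vec e\in\Pi$ is the displacement along the edge or circle $e$. There are as many sources as sinks, so $\delta(\sigma)$ is also the number of even sinks minus the number of odd sources.

The following double counting is the main step.

\begin{Proposition}\label{prop:count}
Every labelling $\sigma$ of the web of walls satisfies $H(\sigma)\le w+\kappa\delta(\sigma)$. If $\eps=1$ and $\sigma$ has at least $k$ even sinks, then also $H(\sigma)+H(\sigma+1)\le2w+4\delta(\sigma)-3k$.
\end{Proposition}
\begin{proof}
The three points adjacent to the hub of a wall $e$ have different colours. Let the {\it mark} $\rho(e)$ be the one whose colour differs from the colours of both cells beside $e$. Give each node $v$ of the honeycomb the charge
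$$w(v)-\eps\sum_{e\text{ leaves }v}\rho(e)_{\sigma(e)}+\eps\sum_{e\text{ enters }v}\rho(e)_{\sigma(e)},$$
where $w(v)=0$ for hubs. The charge does not change if we subtract the projection of $v$ from all marks. Hence the total charge on the torus is $\sum_xw(x)-H(\sigma)$, which is at most $w-H(\sigma)$ by~\eqref{eq:waste}.

We redistribute the charge by one rule: if a wall $e$ enters a point $x$ and $\eps(\rho(e)-x)_{\sigma(e)}=1$, then $x$ pays $3\kappa/2$ to the hub of $e$. We now bound the final charges. A node without walls has nonnegative charge. So does a hub with two walls, because their marks coincide.

{\it A point $x$ with two walls.} Translating, and shifting indices and labels cyclically, we may assume that $x=0$, that the cell $-e_0$ has colour $\alpha$, and that $-e_1,-e_2$ have colour $\alpha'\ne\alpha$. If $\phi$ is the third colour, then the wall of index $i\in\{1,2\}$ has mark $e_i-e_{i-\phi}$. The wall of index $1$ is the outgoing one exactly when $\alpha=\alpha'+1$.

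If $\ell(x)=0$, then both marks equal $x$, and the charge stays $0$. Otherwise, the outgoing mark minus the incoming mark is a permutation of $(2,-1,-1)$ if $\ell(x)=1$, and of $(-2,1,1)$ if $\ell(x)=2$. So the initial charge is $0$ or $3$. If $x$ pays, then its initial charge is at least $w(x)-1+1>0$, and thus equals $3$. The final charge is therefore nonnegative.

At a node with three walls, write $\sigma(i)$ for the label of the wall of index $i$. The node is even exactly when this permutation is even. The mark of each wall has the colour of the opposite cell.

{\it A hub $v$ that is a sink.} The marks are $v-e_{i+s}$ for some $s$. The charge is $\eps(1-\#\{i:\sigma(i)=i+s\})$, and no payment is involved. It is $0$ if $v$ is odd. It is $-2\eps$ for one even permutation and $\eps$ for the other two.

{\it The remaining vertices.} After a cyclic shift, the marks are $v-e_{-i}$ at a hub source, $x+e_i-e_0$ at a point source, and $x+e_i-e_{-i}$ at a point sink. At such points $\ell(x)=1$, so $w(x)=\kappa$. With $f^\pm=\#\{i:\sigma(i)=\pm i\}$, the initial charges are respectively
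$$\eps(f^--1),\qquad \kappa-\eps(f^+-1),\qquad \kappa+\eps(f^+-f^-).$$
A hub source receives, and a point sink pays, $3\kappa/2$ for each $i\ne0$ with $\sigma(i)=\eps i$. This gives the following final charges.
$$
\begin{array}{l|cccc|cccc}
 & \multicolumn{4}{c|}{\eps=1} & \multicolumn{4}{c}{\eps=-1}\\
\sigma(i) & i & i\pm1 & -i & -i\pm1 & i & i\pm1 & -i & -i\pm1\\ \hline
\text{hub source} & 6&0&2&2 & 0&3/2&1&1\\
\text{point source} & 0&3&2&2 & 3&0&1&1\\
\text{point sink} & -2&1&0&0 & -1&1/2&0&0
\end{array}
$$

Thus every odd source ends with at least $\kappa$, every even sink with at least $-\kappa$, and every other node with at least $0$. The total is at least $-\kappa\delta(\sigma)$, which proves the first inequality. If $\eps=1$, then the final charges of an even sink under $\sigma$ and $\sigma+1$ add up to at least $-1$, rather than $-4$. This proves the second.
\end{proof}

We find suitable labellings by simplifying the web.

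\begin{Lemma}\label{lem:web}
For every web $\mathcal W$ on the torus there is a web $\mathcal W'$, homologous to it modulo $3$, that either has no vertices or is a quotient of the hexagonal tiling by a lattice of translations, and that has the following property. Every labelling of $\mathcal W'$ yields a labelling of $\mathcal W$ with the same $H$, the same $\delta$, and at least as many even sinks.
\end{Lemma}
\begin{proof}
A face that is a disc has an even number of corners. Suppose that it has at most four. Then its boundary is simple: otherwise the boundary would consist of one edge, traversed twice, and two nonempty closed walks of even length.

If the face has no corners, delete its boundary. Otherwise, delete every second side and reverse the remaining ones. The vertices of the face disappear, and the edges that met it from outside are joined into one or two strands. Modulo $3$, we have only added or subtracted the boundary of the face.

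A labelling of the new web is carried back as follows. A deleted circle gets any label. If the strands all have label $\alpha$, then the sides of the face get the other two labels alternately. If two strands have labels $\alpha\ne\alpha'$, then the sides lying on them get $\alpha'$ and $\alpha$ respectively, and the deleted sides get the third label. In each case, the two ends of a reversed side have opposite parities, so $\delta$ is preserved.

The three coordinate functions add up to zero on $\Pi$. So a labelled web is a cycle with coefficients in the dual space of $\Pi$, and $H$ depends only on its homology class. We have changed this cycle only inside a disc, so $H$ is preserved too.

Repeat these moves while possible. If the face $F$ has $d(F)$ corners, then Euler's formula reads $\sum_F(\chi(F)-d(F)/6)=0$. At the end no term is positive, so every face is a hexagonal disc, or has no corners and is not a disc. Faces of these two kinds cannot be adjacent. If all faces are hexagons, make them regular. We obtain a flat torus, whose universal cover carries the hexagonal tiling.
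\end{proof}

A {\it square of order $k\ge1$} is a $3\times3$ matrix whose rows $g^0,g^1,g^2$ are gap vectors, whose columns sum to $n$, and whose determinant is $kn^2$. Thus $\det(g^1-g^0,g^2-g^0)=kn$, and the row differences generate a sublattice of index $k$ in $\Lambda$. For $u\in\Z_3$, put
$$E_u=\eps\Big(n-\sum_jg^j_{j+u}\Big),\qquad O_u=\eps\Big(n-\sum_jg^j_{-j-u}\Big).$$
Then $\sum E_u=\sum O_u=0$, and
\begin{equation}\label{eq:EO}
\eps(3g^j_i-n)=-E_{i-j}-O_{-i-j},\qquad \sum E_u^2-\sum O_u^2=6kn.
\end{equation}
The first identity follows from the row and column sums. It shows that the matrix acts on $\Pi\cong\mathbb C$ as $\zeta\mapsto\xi\zeta+\eta\bar\zeta$, where $6|\xi|^2=\sum E_u^2$ and $6|\eta|^2=\sum O_u^2$. This gives the second. We call the square {\it admissible} if, for all $u$,
\begin{equation}\label{eq:adm}
E_u\le w+\kappa k,\qquad O_u\le w-\kappa k,\qquad\text{and, if $\eps=1$,}\quad E_u\ge-2w-k.
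\end{equation}

Call a gap vector $g$ {\it optimal} if $\eps(3g_i-n)\le w$ for all $i$. This means that its bound in Proposition~\ref{prop:arc} equals $t$.

\begin{Corollary}\label{cor:square}
There is an optimal gap vector or an admissible square.
\end{Corollary}
\begin{proof}
Apply Lemma~\ref{lem:web} to the web of walls. If $\mathcal W'$ has no vertices, then its integral homology class is $3g-n\one$ for a gap vector $g$. Giving every circle the label $i$, we obtain $\eps(3g_i-n)\le w$ from Proposition~\ref{prop:count}.

Otherwise $\mathcal W'$ has $k\ge1$ hexagons, $k$ sources and $k$ sinks. Let $K_0,K_1,K_2$ be its three classes of parallel edges, in anticlockwise order, and let $d^j$ be the total displacement of $K_j$. The chain $K_0+K_1+K_2-3K_j$ is an integral cycle congruent to $\mathcal W'$ modulo $3$. Hence
$$g^j=\tfrac13(n\one+d^0+d^1+d^2)-d^j$$
is a gap vector. In the regular tiling one sees that the cycles $K_1-K_0$ and $K_2-K_0$ have intersection number $k$. So $\det(d^1-d^0,d^2-d^0)=kn$, and the $g^j$ form a square of order $k$.

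Labelling each $K_j$ by $j+u$ makes all vertices even and gives $H=E_u$. Labelling it by $-j-u$ makes all vertices odd and gives $H=O_u$. Now~\eqref{eq:adm} follows from Proposition~\ref{prop:count} and the identity $E_u=-E_{u+1}-E_{u+2}$.
\end{proof}

To reduce the order of a square, we use a fact about lattice triangles. Areas are normalised so that a smallest lattice triangle has area $1$. The {\it medial triangle} is the closed triangle spanned by the midpoints of the sides.

\begin{Lemma}\label{lem:seven}
Suppose that a lattice triangle of area $k>1$ has primitive sides, and that its medial triangle contains no lattice point. Then $k=7$. Moreover, for some order of the vertices, the cyclic shifts of $\frac17(1,2,4)$ are barycentric coordinates of lattice points.
\end{Lemma}
\begin{proof}
Multiply the barycentric coordinates of all lattice points by $k$ and reduce them modulo $k$. We obtain a group of $k$ triples with sum zero. Since the sides are primitive, each coordinate is an isomorphism onto $\Z_k$. So $k$ is odd, because $(\frac k2,\frac k2,\frac k2)$ does not have sum zero.

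Write $\langle\cdot\rangle$ for the representative in $(-\frac k2,\frac k2)$. The representatives of each triple add up to $0$, since a sum $\pm k$ would give a lattice point in the medial triangle. Thus, after reordering, the group is generated by $(1,b,-b-1)$ with $b\ge1$ and $b+1<\frac k2$, and
\begin{equation}\label{eq:seven}
j+\langle jb\rangle<k/2\qquad\text{for all }0<j<k/2.
\end{equation}
Taking $j=(k-1)/2$ shows that $b$ is even. In particular, $k\ge7$.

Let $i$ be the least odd integer with $ib>k$. Then $i<k$ and $ib<2k$. For $j=(k-i)/2$ we have $\langle jb\rangle=k-ib/2$, so~\eqref{eq:seven} gives $2k<i(b+1)$. Since $k>2(b+1)$, we get $i\ge5$. Since $k\ge(i-2)b+1$, we get $(i-4)(b-1)\le1$. Hence $i=5$, $b=2$ and $k=7$.
\end{proof}

\begin{Proposition}\label{prop:one}
If no gap vector is optimal, then there is an admissible square of order $1$.
\end{Proposition}
\begin{proof}
Take an admissible square of the least order $k$. Its rows span a triangle of area $k$ in the affine lattice of gap vectors. By~\eqref{eq:EO} and~\eqref{eq:adm}, each midpoint $g=\frac12(n\one-g^j)$ of a side satisfies
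$$\eps(3g_i-n)=\tfrac12(E_{i-j}+O_{-i-j})\le w.$$
By convexity, the same bound holds throughout the medial triangle, which therefore contains no gap vector. In particular, all sides have odd lattice length.

Suppose that the side between two rows $g,g'$ has lattice length $1/r>1$. Replace these rows by the gap vectors $\frac{1+r}2g+\frac{1-r}2g'$ and $\frac{1-r}2g+\frac{1+r}2g'$. The new square has order $rk$. Each new $E_u$ has the form $\frac{1+r}2E+\frac{1-r}2O$, and each new $O_u$ has the form $\frac{1-r}2E+\frac{1+r}2O$, where $E$ and $O$ are old values. This gives the first two conditions of~\eqref{eq:adm}. The third follows because the old values satisfy $O\ge-2(w-\kappa k)$. So the new square is admissible, a contradiction.

By Lemma~\ref{lem:seven}, it remains to exclude $k=7$. In this case, the three lattice points of that lemma, suitably ordered, form a square of order $1$. Each new $E_u$ has the form $\frac17(E+3E')$ for old values $E,E'$, and similarly for $O_u$. Since $\sum O_u=0$, we have $w\ge7\kappa$. Hence
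$$\tfrac47(w+7\kappa)\le w+\kappa,\qquad \tfrac47(w-7\kappa)\le w-\kappa,\qquad \tfrac47(2w+7)\le2w+1,$$
and the new square is again admissible.
\end{proof}

\begin{Proposition}\label{prop:type}
If no gap vector is optimal, then $(G,S)$ has type $\eps$ and $w\ge h'-\kappa$. If in addition $\eps=1$ and $h=h'$, then $w\ge h'$.
\end{Proposition}
\begin{proof}
Take an admissible square of order $1$. We may shift its rows cyclically, and we may interchange $s_1,s_2$ together with rows $1,2$. So assume that $E_0\le E_1\le E_2$. Let $O_v$ be the least of $O_0,O_1,O_2$.

By~\eqref{eq:EO}, the nine entries correspond to the nine pairs $(E_u,O_l)$. Call an entry {\it bad} if $E_u+O_l\le-w-3$. No row is optimal, and $\eps(3g^j_i-n)\equiv w\pmod3$, so every row has a bad entry. If $u\ne0$ and $l\ne v$, then $E_u+O_l\ge-\frac12(\max E+\max O)\ge-w$. So each bad entry has $u=0$ or $l=v$.

Choose a bad entry in each of the two rows that do not contain the entry $(E_0,O_v)$. There are three possibilities.
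\begin{itemize}
\item One chosen entry has $u=0$ and the other has $l=v$. Adding the two inequalities gives $\max E+\max O\ge2w+6$, contrary to~\eqref{eq:adm}.
\item Both have $l=v$. Then $-O_v\ge E_2+w+3$, so the other two values $O_l$ both exceed $E_2\ge0$. Hence $\sum O_l^2>6E_2^2\ge\sum E_u^2$, contrary to~\eqref{eq:EO}.
\item Both have $u=0$. Then $E_0+O_l\le-w-3$ for all $l$.
\end{itemize}
So the third possibility holds, and $E_1-O_l\ge w+3-E_2\ge3-\kappa>0$ for all $l$.

The vectors $\mu^j=\eps(g^{j+1}-g^{j+2})$ generate $\Lambda$ and have sum zero. By~\eqref{eq:EO},
$$\beta_{j,j+1}=E_1-O_{j+2},\qquad \beta_{j,j+2}=E_2-O_{j+1}.$$
Therefore they form a positive triple, with $h=E_1$ and $h'=E_2$. Since $3g^j-n\one=2g^j-g^{j+1}-g^{j+2}$, we have $\det(3g^j-n\one,\mu^j)=2\eps n$. Now~\eqref{eq:gap} gives $\beta_{ji}\equiv-c(\mu^j)\equiv\eps\pmod3$, so the type is $\eps$.

Finally, \eqref{eq:adm} gives $w\ge E_2-\kappa=h'-\kappa$. For $\eps=1$, it also gives $2w+1\ge-E_0=h+h'$.
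\end{proof}

We can now complete the proof of Theorem~\ref{thm:main}. If $(G,S)$ does not have type $\eps$, then some gap vector is optimal, and Proposition~\ref{prop:arc} gives the stated formula.

Suppose that $(G,S)$ has type $\eps$. Then the bounds on $w$ in Proposition~\ref{prop:type} hold in any case, because an optimal gap vector would give $w>h'$ by Lemma~\ref{lem:compare}. For packings, they say that $t\le t^*$. For coverings, they say that $t\ge t^*-1$, with strict inequality if $h=h'$. This matches Proposition~\ref{prop:hex}, and the theorem follows.

\section{Proof of Corollary~\ref{cor:torus}}\label{sec:cor}

Let $s_0=(0,0)$, $s_1=(1,0)$ and $s_2=(0,1)$. Then $\Lambda$ consists of the points with $p\mid x_1$ and $q\mid x_2$. The gap vectors are the integer vectors with sum $pq$ such that $p\mid g_1$ and $q\mid g_2$. Hence $\min_g\max_ig_i$ is the least $t$ with $t+p\lfloor t/p\rfloor+q\lfloor t/q\rfloor\ge pq$.

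It remains to decide when the type is $1$. The vectors
$$\mu^0=\big(q-(b+1)p,\ (b+1)p,\ -q\big),\qquad \mu^1=(bp-q,\ -bp,\ q),\qquad \mu^2=(p,\ -p,\ 0)$$
generate $\Lambda$ and have sum zero. For them,
\begin{align*}
\beta_{01}&=2q-(b+1)p, & \beta_{12}&=q-2bp, & \beta_{20}&=p,\\
\beta_{02}&=2(b+1)p-q, & \beta_{10}&=q+bp, & \beta_{21}&=p.
\end{align*}

If $2p\nmid q$, then this is the positive triple, and $\{h,h'\}=\{q-bp,\ (b+1)p\}$. The type is $1$ exactly when $p\equiv q+b\equiv1\pmod3$, and $h=h'$ exactly when $p\mid q$.

If $2p\mid q$, then $y(\mu^1)=(-\frac q2,\frac q2,0)$. Every $x\in\Lambda$ with $y_0(x)<0$ and $y_2(x)<0$ satisfies $0<x_2=2y_1(x)+y_2(x)$, and so $y_1(x)>\frac q2$. By Lemma~\ref{lem:unique}, there is no positive triple.

In both cases, Theorem~\ref{thm:main} gives the stated value. \qed

\end{document}
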